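\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\w}{\mathbf w}
\newcommand{\s}{\mathbf s}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Base}{Base}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}

\title[Boomerangs and log Calabi-Yau surfaces]{Moduli of boomerangs on elliptic curves and\\ log Calabi-Yau surfaces}
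\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the numerical types for which the general moduli space of boomerangs on an elliptic curve (monodromy data of $q$-difference equations) is a surface. This answers a question of Bousseau, Bridgeland and Giovenzana. Along the way, we prove that the space of simple boomerangs with arbitrary prescribed factors, when non-empty, is smooth, irreducible and of the expected dimension. We also show that in each higher dimension these spaces form only finitely many families up to mutation.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{boomerang} on a complex elliptic curve $C$ is a coherent sheaf $E$ with two filtrations
$$0=P_0\subset P_1\subset\ldots\subset P_p=E,\qquad 0=P'_0\subset P'_1\subset\ldots\subset P'_{p'}=E,$$
whose factors $U_j=P_j/P_{j-1}$ and $U'_k=P'_k/P'_{k-1}$ are semistable, with slopes strictly \emph{increasing} along each filtration (torsion sheaves have slope $+\infty$). Morphisms are required to preserve both filtrations, indexed by slope. Boomerangs form an abelian category, so we can speak of simple ones. They were studied by Bousseau, Bridgeland and Giovenzana in \cite{BBG}, where the name refers to an equivalent description as filtrations of the zero object of $D^b(C)$.

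Boomerangs play the role of Stokes data for $q$-difference equations. Namely, for $C=\C^*/q^{\Z}$, those with locally free factors correspond to $q^{\Z}$-equivariant algebraic vector bundles on $\C^*$, and the factors record the formal types at $0$ and $\infty$. This correspondence is due to Kontsevich and Soibelman and is proved in \cite{RH}. On the side of the equations, moduli spaces were studied by Rains \cite{Rains} using noncommutative surfaces. Here we work only with the monodromy data.

Set $\ch=(\mathrm{rk},\deg)$. The vectors $\ch U_j$ and $-\ch U'_k$, taken in the counterclockwise order, are the edges of a convex lattice polygon $\Delta$. We write $\Vol(\Delta)$ for twice its area. Our first result holds without any genericity assumptions.

\medskip\noindent
{\bf Theorem A}. {\it The moduli space of simple boomerangs with given factors $(U_j)$, $(U'_k)$ is either empty or a smooth irreducible quasi-projective variety of dimension
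$$2+\Vol(\Delta)-\sum_j\dim\End(U_j)-\sum_k\dim\End(U'_k).$$}

This confirms the dimension predicted in \cite[Sec.\ 1.6.4]{BBG}. The main point is irreducibility. We realize boomerangs as twisted objects over a directed subalgebra of a cyclic $A_\infty$-algebra. This embeds their moduli space into a projective moduli space of quiver representations. The boundary is not symplectic, but $2$-Calabi-Yau duality still holds between a boomerang and an \emph{arbitrary} representation. This is enough to apply the Chern class argument that Mukai \cite{Mukai} and Kaledin, Lehn and Sorger \cite{KLS} used for sheaves on K3 surfaces.

Now assume that the factors are polystable. Following \cite{BBG}, we record the classes $s_1,\ldots,s_n\in K(C)$ of the distinct stable summands of the $U_j$ and of the $U'_k[1]$, and their multiplicities $\ell_1,\ldots,\ell_n$. The vectors $v_i=\ch(s_i)$ are primitive, and the $w_i=\ell_iv_i$ add up to zero. Such a collection $\w=(w_i)$ is called a (balanced) \emph{seed}. We set
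$$g(\w)=1+\frac12\Bigl(\Vol(\Delta)-\sum_i\ell_i^2\Bigr),\qquad m(\w)=\gcd(\ell_1,\ldots,\ell_n),$$
so that the dimension in Theorem A is $2g(\w)$. For a fixed seed with $m(\w)=m$, the possible $\s=(s_i)$ are constrained by $\sum\ell_is_i=0$. The connected components $\Base(\w,\sigma)$ of the space of solutions are indexed by the torsion points
$$\sigma=\sum_i\frac{\ell_i}{m}\,s_i\in\Pic^0(C)[m].$$
We denote by $\cM(\w,\s)$ the coarse moduli space of boomerangs of type $(\w,\s)$. Its points correspond to semisimple boomerangs (see Sec.\ \ref{stab-sec}).

\begin{defi}
(i) Let $u_0,\ldots,u_n=u_0$ be the points on the boundary of $\Delta$ with $u_i-u_{i-1}=w_i$, where the $w_i$ are numbered counterclockwise. The seed is of \emph{del Pezzo type} if, after a translation of $\Delta$, all $u_i$ are primitive lattice vectors and $\det(u_{i-1},v_i)=\ell_i$.

(ii) Let $h_i=\sum_j\max(0,\det(v_i,w_j))$. If $\ell_i\le h_i$, the \emph{mutation} at $i$ is given by
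\begin{equation}\label{mut-eq}
w_i\mapsto-(h_i-\ell_i)v_i,\qquad w_j\mapsto w_j+\max(0,\det(v_i,w_j))\,v_i\quad(j\ne i).
\end{equation}
When $\ell_i=h_i$ we delete the resulting zero vector. We say that $\w$ \emph{reduces to} $\w'$ if $\w'$ is obtained from $\w$ by a sequence of mutations.
\end{defi}

The polygons in (i) are known as T-polygons. They form ten classes up to mutation and $\GL_2(\Z)$ (see \cite{KNP}, \cite{Lutz}), which correspond to the ten families of del Pezzo surfaces and to the $q$-Painlev\'e equations. It was proved in \cite{BBG} that for a seed of del Pezzo type the general moduli space is the complement of $C$ in a del Pezzo surface. In \cite[Sec.\ 1.6.2]{BBG} the authors ask whether any other seeds produce surfaces. We give a complete answer.

\medskip\noindent
{\bf Theorem B}. {\it Let $\w$ be a seed, $m=m(\w)$, and $\sigma\in\Pic^0(C)[m]$. The following conditions are equivalent:

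\noindent(a) $\cM(\w,\s)$ is two-dimensional for a Zariski dense set of $\s\in\Base(\w,\sigma)$;

\noindent(b) $\w/m$ reduces to a seed of del Pezzo type, and $\sigma$ has order exactly $m$.

\noindent In this case, for general $\s$, all boomerangs of type $(\w,\s)$ are simple and $\cM(\w,\s)$ is a smooth irreducible surface.}

\medskip
Thus, other seeds do occur, for exactly two reasons. First, a mutation can delete a vector. For example, $\{(1,-2),(1,1),(-2,3),(0,-2)\}$ has $\ell_4=h_4=2$, so it is not of del Pezzo type, but it reduces to the seed $\{(1,-3),(1,0),(-2,3)\}$ of $\mathbb P^2$. Second, every multiple of a seed of del Pezzo type gives surfaces over suitable components of the base. These are analogous to the families of fat points over Sklyanin algebras at points of finite order \cite{Artin}. We do not identify these surfaces here when $m>1$.

In higher dimensions we get a finiteness statement, similar to Oshima's theorem on Fuchsian equations with a given number of accessory parameters \cite{Oshima}.

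\medskip\noindent
{\bf Theorem C}. {\it For every $g\ge2$ there is a finite set of seeds, each with at most $2g+9$ vectors, with the following property. If $g(\w)=g$ and $\cM(\w,\s)$ is non-empty for a Zariski dense set of $\s$ in some $\Base(\w,\sigma)$, then $\w$ reduces to a $\GL_2(\Z)$-translate of a seed from this set.}

\medskip
The idea of the proofs of Theorems B and C is to attach to $\w$ a log Calabi-Yau surface with a divisor class, as Alexeev, Arg\"uz and Bousseau do for webs of $5$-branes \cite{AAB}. We show that, after reduction, the existence of a boomerang forces this class and its adjoint to be nef. Here we rely on the theorem of Hacking and Keating \cite{HK} on toric models. The existence part of Theorem B uses spherical twists.

The paper is organized as follows. In Section \ref{tw-sec} we describe boomerangs as twisted objects and prove Theorem A. Section \ref{surf-sec} deals with mutations and log Calabi-Yau surfaces. In Section \ref{class-sec} we construct boomerangs for multiples of del Pezzo seeds and prove Theorems B and C.

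\section{Boomerangs as twisted objects}\label{tw-sec}

\subsection{A category of quiver representations}

We use the standard stability condition on $D^b(C)$, in which sheaves have phases in $(-\frac12,\frac12]$. Recall the following consequences of Atiyah's classification (see \cite[Sec.\ 2.2]{BBG}). Objects with only scalar endomorphisms are stable. A stable object is determined by its phase and its class in $K(C)$. Non-isomorphic stable objects of equal phase are orthogonal. Also, $\chi(A,A')=\det(\ch A,\ch A')$.

Let $S_1,\ldots,S_n$ be pairwise non-isomorphic stable objects with phases $-\frac12<\phi_1\le\ldots\le\phi_n\le\frac32$, and let $\xi_i$ be a generator of $\Ext^1(S_i,S_i)$. For $\phi_j>\phi_i$, the space $\Ext^*(S_j,S_i)$ is concentrated in degrees $1$ and $2$. We equip $\bigoplus\Ext^*(S_j,S_i)$ with a minimal, strictly unital $A_\infty$-structure $(\m_k)$ which is a model of the derived endomorphism algebra and is cyclic for the Serre pairing. Such a structure exists for any finite set of stable objects: after an autoequivalence they are shifts of vector bundles, and one can use harmonic forms \cite{Pol}. Recall that twisted objects over a cyclic $A_\infty$-category again form a cyclic $A_\infty$-category (see \cite[Sec.\ 1.1]{LP}).

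Let $\cA$ be the following category. An object $M$ consists of finite-dimensional spaces $V_i$ and elements $\delta_{ij}\in\Ext^1(S_j,S_i)\ot\Hom(V_j,V_i)$ such that
\begin{itemize}
\item $\delta_{ij}=0$ unless $\phi_j>\phi_i$ or $i=j$;
\item $\delta_{ii}=\xi_i\ot N_i$ with $N_i$ nilpotent;
\item $\sum_k\m_k(\delta,\ldots,\delta)=0$.
\end{itemize}
Morphisms are collections of linear maps $V_i\to V'_i$ commuting with $\delta$. Thus, $\cA$ is the abelian category of nilpotent representations of a quiver with relations.

The twisted object $(\bigoplus S_i\ot V_i,\delta)$ defines $\rho M\in D^b(C)$, and $\rho$ takes short exact sequences to exact triangles. The complex
$$\hom(M,M')=\bigoplus_{i,j}\Ext^*(S_j,S_i)\ot\Hom(V_j,V'_i),$$
with the twisted differential, computes $\Hom^*(\rho M,\rho M')$.

\begin{lem}\label{dict-lem}
The full subcategory of objects $M\in\cA$ with $\rho M=0$ is equivalent to the category of boomerangs for which the stable constituents of all $U_j$ and $U'_k[1]$ are among the $S_i$. The isomorphism classes of the factors correspond to the Jordan types of the $N_i$.
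\end{lem}

\begin{proof}
First, consider objects supported at the indices with $\phi_i\le\frac12$. Then $\rho M$ is a sheaf with an ascending filtration, whose factor of phase $\phi$ is $\bigoplus_{\phi_i=\phi}(S_i\ot V_i,\xi_i\ot N_i)$. Every filtered sheaf with these constituents arises in this way, being an iterated extension. Since $\hom(M,M')$ has no terms of negative degree, maps of sheaves are the same as closed elements of degree $0$. Such a map preserves the filtrations exactly when it has no components raising the phase, that is, when it is a morphism in $\cA$. The same applies to the indices with $\phi_i>\frac12$, up to a shift.

A general $M$ therefore gives filtered sheaves $E$ and $E'$. The remaining components of $\delta$ enter the Maurer-Cartan equation linearly, and the equation says that they form a closed element of degree one from $E'[1]$ to $E$. This is the same as a map of sheaves $f:E'\to E$. Morphisms in $\cA$ are pairs of filtered maps commuting with $f$, and $\rho M$ is the cone of $f$. Hence, $\rho M=0$ if and only if $f$ is an isomorphism.
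\end{proof}

From now on we identify boomerangs with such objects $M$.

\subsection{Duality}

A \emph{flag} on $M$ is a collection of increasing filtrations $F_bV_i$ with $F_0=0$, $F_b=V_i$ for $b\gg0$, and $N_iF_b\subset F_{b-1}$. When all $N_i$ vanish we have the \emph{trivial} flag, $F_1V_i=V_i$. For flagged objects, let $\hom_F(M,M')\subset\hom(M,M')$ be spanned by
\begin{itemize}
\item the summands with $\phi_j>\phi_i$;
\item the elements $\id_{S_i}\ot f$ with $f(F_b)\subset F_b$ for all $b$;
\item the elements $\xi_i\ot f$ with $f(F_b)\subset F_{b-1}$ for all $b$.
\end{itemize}
These subspaces lie in degrees $0,1,2$. They are closed under all twisted products, by strict unitality and the vanishing of $\Ext^2(S_i,S_i)$. We denote their cohomology by $\Ext^*_F(M,M')$. Note that $\Ext^0_F$ is the space of flag-preserving morphisms. For trivial flags, $\Ext^1_F$ classifies extensions in which all $N_i$ vanish.

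The following is the usual duality for directed subalgebras (cf.\ \cite{Seidel}).

\begin{lem}\label{dual-lem}
There is an exact sequence of complexes
$$0\to\hom_F(M,M')\to\hom(M,M')\to\hom_F(M',M)^*[-1]\to0.$$
In particular, if $\rho M=0$ then $\Ext^p_F(M,M')\simeq\Ext_F^{2-p}(M',M)^*$ for every flagged $M'$.
\end{lem}

\begin{proof}
By cyclicity, the Serre pairing identifies the complexes $\hom(M,M')$ and $\hom(M',M)^*[-1]$. The subcomplexes $\hom_F(M,M')$ and $\hom_F(M',M)$ are annihilators of each other. For $i\neq j$ this holds because the summands with $\phi_i=\phi_j$ vanish. For $i=j$ it holds because, under the trace pairing, the annihilator of the maps preserving the filtrations consists of the maps lowering them.
\end{proof}

The lemma also holds for families, with the same proof. Suppose that $M$ is a boomerang and that $M$, $M'$ both have $\dim V_i=a_i$ and $\dim F_bV_i/F_{b-1}V_i=\ell_{i,b}$. Then
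\begin{equation}\label{chi-eq}
\chi(\hom_F(M,M'))=\sum_{i,b}\ell_{i,b}^2-\sum_{i<j}a_ia_j\det(\ch S_i,\ch S_j)=\sum_{i,b}\ell_{i,b}^2-\Vol(\Delta).
\end{equation}
This number is even by Pick's formula.

\subsection{Deformations}

Fix the flagged spaces $V_i$, and let $R_F$ be the affine scheme of all $\delta$ compatible with the flags.

\begin{lem}\label{def-lem}
Let $M\in R_F$ be such that $\Ext^0_F(M,M)=\C$.

\noindent(i) If $\rho M=0$ then $R_F$ is smooth at $M$.

\noindent(ii) If $\rho M\simeq G\oplus G[1]$ for some $G\in D^b(C)$, then $R_F$ contains a boomerang.
\end{lem}

\begin{proof}
We can assume that $V_1\neq0$. Consider the $L_\infty$-algebras
$$\fg=\hom_F(M,M)\ \subset\ \widetilde\fg=\fg\oplus\C\cdot(\xi_1\ot\id_{V_1})\ \subset\ \fh=\hom(M,M).$$
Here $\fh$ controls the deformations of $\rho M$, and the Maurer-Cartan scheme of $\fg$ is the formal neighborhood of $M$ in $R_F$. A Maurer-Cartan element of $\widetilde\fg$ describes a deformation in which $S_1$ is replaced by the twisted object $(S_1,z\xi_1)$, where $z$ is the coefficient of $\xi_1\ot\id$.

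By Lemma \ref{dual-lem}, $H^1(\fh/\fg)\simeq\Ext^0_F(M,M)^*$ is one-dimensional. It is spanned by $\xi_1\ot\id$, since this element pairs nontrivially with $\id_M$. Hence, $H^1(\fh/\widetilde\fg)=0$. So $\widetilde\fg\to\fh$ is surjective on $H^1$ and injective on $H^2$, and by the standard smoothness criterion \cite{Manetti} the induced map of deformation functors is smooth.

Next, the determinant of the deformation of $\rho M$ given by a Maurer-Cartan element of $\widetilde\fg$ equals $\det(S_1,z\xi_1)^{\pm\dim V_1}$, up to a constant line bundle. Since the trace $\Ext^1(S_1,S_1)\to H^1(\OO_C)$ is an isomorphism, this determinant is constant only if $z=0$. Thus, every deformation of $\rho M$ with constant determinant lifts to a deformation of $M$ in $R_F$, and the lifts can be chosen order by order.

In case (i) the deformation functor of $\fh$ is trivial, so all deformations of $M$ are unobstructed. In case (ii) we lift the deformation $\mathrm{Cone}(t\cdot\id_G)$ of $\rho M$, which has trivial determinant, to a $\C[[t]]$-point $M_t$ of $R_F$. For a generator $G_0$ of $D^b(C)$, the reductions of the perfect complex $R\Hom(G_0,\rho M_t)$ modulo $t^k$ have cohomology of bounded length. Hence, this complex is acyclic over $\C((t))$. So the open subset of $R_F$ where $\rho$ vanishes is non-empty.
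\end{proof}

\subsection{Stability}\label{stab-sec}

Since $\phi_n-\phi_1<2$, there is an integral linear form on $\Z^2$ which is positive on the classes of all semistable objects with phases in $[\phi_1,\phi_n-1]$. Let $\theta(M)$ be its value on $\ch\rho M$. This is a linear function of the dimension vector. As in \cite{King}, we call $M$ with $\theta(M)=0$ semistable if $\theta(M')\ge0$ for all $M'\subset M$. It is stable if the inequality is strict for $M'\neq0,M$.

\begin{lem}\label{stab-lem}
Every boomerang $M$ is $\theta$-semistable, and a subobject $M'\subset M$ is a boomerang if and only if $\theta(M')=0$. In particular, $M$ is simple if and only if it is $\theta$-stable.
\end{lem}

\begin{proof}
The Harder-Narasimhan phases of $\rho M'$ and of $\rho(M/M')$ lie in $[\phi_1,\phi_n]$. Since $\rho M'\simeq\rho(M/M')[-1]$, those of $\rho M'$ lie in $[\phi_1,\phi_n-1]$. So $\theta(M')>0$ unless $\rho M'=0$.
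\end{proof}

All our representations are nilpotent, so King's moduli schemes of $\theta$-semistable objects of $\cA$ are projective. The condition $\rho M=0$ is open, and by Lemma \ref{stab-lem} it depends only on the stable factors of a semistable object. So it defines an open subscheme of the moduli scheme. Imposing $N_i=0$ and $\dim V_i=\ell_i$, we get the space $\cM(\w,\s)$ of the Introduction.

\subsection{Proof of Theorem A}

Let $a=(a_i)$ be the dimension vector corresponding to the given factors; we can assume that all $a_i$ are positive. We use flags with $\dim F_bV_i=\dim\ker N_i^b$, for the prescribed Jordan types. Then $\sum\ell_{i,b}^2$ is the sum of the dimensions of the centralizers of the $N_i$, which equals $\sum\dim\End(U_j)+\sum\dim\End(U'_k)$.

Let $\cM_F$ be the quasi-projective moduli scheme of simple boomerangs with a flag of this type. The moduli space in the theorem is the open subset of $\cM_F$ where $F_bV_i=\ker N_i^b$. By Lemmas \ref{def-lem}(i) and \ref{dual-lem}, $\cM_F$ is smooth of dimension
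$$d=\dim\Ext^1_F(M,M)=2-\chi(\hom_F(M,M)).$$
By \eqref{chi-eq}, $d$ is even and is given by the required formula. It remains to prove that $\cM_F$ is connected.

Let $M\in\cM_F$, and let $M'$ be a flagged semistable object of the same type. A nonzero morphism between $M$ and $M'$, in either direction, is an isomorphism by stability. Hence, by Lemma \ref{dual-lem},
\begin{equation}\label{van-eq}
\Ext^0_F(M,M')=\Ext^2_F(M,M')=0\quad\text{unless } M'\simeq M \text{ as flagged objects}.
\end{equation}
If $d=0$ then $\chi(\hom_F(M,M'))=2$, so $\cM_F$ has at most one point. Assume that $d\ge2$, that $\cM'$ is a connected component of $\cM_F$, and that there exists $M_0\in\cM_F\setminus\cM'$.

\smallskip\noindent{\it Step 1. A projective family.}
We add a framing, as in \cite{ER}. A pair $(M',e)$, where $M'\in\cA$ has dimension vector $a$ and $e\in V_1$, is a representation of dimension $(a,1)$ of a quiver with one extra vertex. Consider the stability parameter
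$$(a',\epsilon)\mapsto c\,\theta(a')+|a'|-\epsilon|a|,$$
where $|a|=\sum a_i$ and $c>|a|$. For this parameter semistability and stability coincide. They mean that $M'$ is $\theta$-semistable and that $e$ lies in no proper subobject with $\theta=0$. So there is a projective fine moduli scheme of such pairs \cite{King}. The scheme of flags of our type on the universal family is again projective. Its open part where $M'$ is a simple boomerang is a $\mathbb P^{a_1-1}$-fibration over $\cM_F$.

Let $X$ be a resolution of the closure of the preimage of $\cM'$, which is an isomorphism over this preimage. Then $X$ is smooth and projective, and it carries a family $\cN$ of flagged semistable objects. The members of $\cN$ that are simple boomerangs are exactly those lying over $\cM'$.

\smallskip\noindent{\it Step 2. A Chern class.}
For $M\in\cM_F$ we have a complex of vector bundles on $X$,
$$\hom_F(M,\cN)=[K^0\xrightarrow{\ \alpha\ }K^1\xrightarrow{\ \beta\ }K^2],$$
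whose terms do not depend on $M$. For $M=M_0$, \eqref{van-eq} shows that its only cohomology is a vector bundle $H_0$ of rank $d-2$. Thus, $[K^1]-[K^0]-[K^2]=[H_0]$.

Now take $M\in\cM'$, and let $\Pi\simeq\mathbb P^{a_1-1}$ be the fibre over $M$. It has codimension $d$ in $X$. We follow the computation of \cite{Markman} and \cite[Thm.\ 4.1]{KLS}. Away from $\Pi$, the maps $\alpha$ and $\beta^*$ are injective on fibres. We have $\cN|_\Pi\simeq M\ot\Lambda$ for a line bundle $\Lambda$, and $\ker(\alpha|_\Pi)\simeq\operatorname{coker}(\beta|_\Pi)\simeq\Lambda$. Near a point of $\Pi$ our complex is the sum of a split acyclic complex and a complex $\OO\to\OO^d\to\OO$.

The entries of the first differential generate the ideal of $\Pi$. Indeed, over their zero scheme $\id_M$ extends to an isomorphism $M\to\cN$. So this scheme lies in the fibre over $M$, which is reduced, and it has the same support. The same is true for the second differential, since by Lemma \ref{dual-lem} the dual complex is quasi-isomorphic to a shift of $\hom_F(\cN,M)$.

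Let $\widetilde X\to X$ be the blow-up of $\Pi$, with exceptional divisor $D$. On $\widetilde X$, the image of $\alpha$ has as its saturation a subbundle $\widetilde K^0\subset K^1$, with $\widetilde K^0/K^0\simeq\Lambda(D)|_D$. The image of $\beta$ is locally free, with cokernel $\Lambda|_D$. So $H=\ker\beta/\widetilde K^0$ is a vector bundle of rank $d-2$, and
$$[H]=[H_0]-[\Lambda(D)|_D]+[\Lambda|_D].$$
The class $c_1(\Lambda)$ is the restriction of $\lambda=c_1(\mathcal V_1)/a_1\in H^2(X,\mathbb Q)$, where $\mathcal V_1$ is the tautological bundle. Hence, $\ch H=\ch H_0+2e^\lambda-e^{\lambda+D}-e^{\lambda-D}$, and
$$c(H)=c(H_0)\cdot\frac{(1+\lambda)^2}{(1+\lambda)^2-D^2}=c(H_0)\sum_{k\ge0}\frac{D^{2k}}{(1+\lambda)^{2k}}.$$
The push-forward of $D^j$ to $X$ is zero for $0<j<d$, and equals $-[\Pi]$ for $j=d$, since $d$ is even. As $c_d(H)=c_d(H_0)=0$, we obtain $[\Pi]=0$ in $H^{2d}(X,\mathbb Q)$. This is impossible on a projective variety. \qed

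\section{Seeds and log Calabi-Yau surfaces}\label{surf-sec}

\subsection{Mutations}

Mutation preserves $m(\w)$, since $h_i$ is an integer combination of the $\ell_j$ with $j\neq i$. It also preserves $g(\w)$. Indeed, for $v_i=(0,1)$ it adds an affine function to the length of the vertical slices of $\Delta$, equal to $-\ell_i$ at one end and to $h_i-\ell_i$ at the other. So $\Vol(\Delta)$ changes by $h_i(h_i-2\ell_i)$, and so does $\sum\ell_j^2$. A mutation that deletes no vector is an involution up to $\mathrm{SL}_2(\Z)$.

In this section we assume that $g(\w)\ge1$. Then $\Delta$ is two-dimensional and $n\ge3$. Each $\Base(\w,\sigma)$ is a translate of an abelian variety, on which a function $\sum a_is_i$ with $a_i\in\Z$ is constant only if $(a_i)$ is proportional to $(\ell_i)$. In particular, $s_i\neq\pm s_j$ for $i\ne j$ and general $\s$.

Let us call $(\w,\sigma)$ \emph{effective} if $\cM(\w,\s)\neq\emptyset$ for a Zariski dense set of $\s\in\Base(\w,\sigma)$. Mutations of boomerangs are considered in \cite[Sec.\ 10]{BBG}. We need the following version, which allows deletion.

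\begin{lem}\label{mut-lem}
If $(\w,\sigma)$ is effective then $\ell_i\le h_i$ for all $i$. If $\w'$ is a mutation of $\w$, then $(\w,\sigma)$ is effective if and only if $(\w',\sigma)$ is.
\end{lem}

\begin{proof}
We lift \eqref{mut-eq} to $K(C)$ by $s_i\mapsto-s_i$ and $s_j\mapsto s_j+\max(0,\chi(s_i,s_j))s_i$. This preserves $\sigma$ and gives a surjection $\Base(\w,\sigma)\to\Base(\w',\sigma)$. It is an isomorphism if $\ell_i<h_i$, and a projection with fibre $C$ if $\ell_i=h_i$. So it is enough to compare boomerangs for general $\s$ and its image $\s'$.

By \cite[Thm.\ 1.4]{BBG}, boomerangs correspond to filtrations of the zero object of $D^b(C)$, up to rotation. Hence, autoequivalences act on them, compatibly with their action on $K(C)$. So we can assume that $s_i=[\OO_x]$.

Let $E_1,E_2\subset E$ be the terms of $P$ and $P'$ obtained by removing the torsion factor, if there is one. These are vector bundles of rank $h_i$. For general $\s$, the sheaves $E/E_1$ and $E/E_2$ have disjoint supports, so $E=E_1+E_2$ is locally free. Thus, a boomerang amounts to two filtered bundles identified at the generic point, with prescribed relative position at each point of $C$. Near $x$ the condition is that $E_1\subset E_2$, with quotient $\OO_x^{\oplus\ell_i}$. This forces $\ell_i\le h_i$. It is then equivalent to the condition that $E_2(-x)\subset E_1$, with quotient $\OO_x^{\oplus(h_i-\ell_i)}$. Therefore, replacing the filtered bundle $E_2$ by $E_2(-x)$ gives a bijection between boomerangs of types $(\w,\s)$ and $(\w',\s')$.
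\end{proof}

Let us call a seed \emph{minimal} if $\ell_i<h_i$ for all $i$ in every seed to which it reduces. If $(\w,\sigma)$ is effective, then $\w$ reduces to a minimal seed: by Lemma \ref{mut-lem}, we can take any seed with the smallest number of vectors among those to which $\w$ reduces.

\subsection{Toric models}

A \emph{Looijenga pair} $(Y,B)$ is a smooth projective rational surface with a singular nodal anticanonical curve $B=B_1+\ldots+B_k$. A \emph{corner blow-up} is the blow-up of a node of $B$, with the exceptional curve added to $B$. An \emph{interior exceptional curve} is a $(-1)$-curve not contained in $B$. A \emph{toric model} is a presentation of an iterated corner blow-up of $(Y,B)$ as a blow-up of a toric surface at smooth points of its boundary. We use the following facts.

\smallskip\noindent(T1) Every Looijenga pair has a toric model \cite[Prop.\ 1.3]{GHK}.

\smallskip\noindent(T2) A Looijenga pair is toric if and only if $K_Y^2+k=12$ \cite[Lem.\ 2.7]{Friedman}.

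\smallskip\noindent(T3) Any two toric models of a pair are related by corner blow-ups, their inverses, and elementary transformations \cite[Prop.\ 3.27]{HK} (see also \cite{Lutz}).

\smallskip
Here an elementary transformation is defined as follows. Suppose that an exceptional curve $\Gamma$ of the model lies over the divisor with ray $v$, and that $-v$ is also a ray. The projection along $v$ gives a ruling with fibre class $f$, and one contracts $f-\Gamma$ instead of $\Gamma$. The effect on the fan is the piecewise linear map $u\mapsto u+\max(0,\det(v,u))v$.

Given a seed $\w$, choose a smooth projective toric surface whose rays include all $v_i$. It carries a nef class $L_0$ whose degree on each boundary divisor is the sum of the $\ell_i$ with $v_i$ on its ray. The polygon of $L_0$ is $\Delta$, rotated by a right angle, so $L_0^2=\Vol(\Delta)$. For each $i$, blow up a very general point on the divisor of $v_i$, and let $\Gamma_i$ be the exceptional curve. We get a Looijenga pair $(Y_\w,B)$ with the class
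$$L=L_0-\sum_i\ell_i\Gamma_i,\qquad L\cdot B_j=0,\qquad L^2=2g(\w)-2.$$

Since the points are very general, no nonzero class orthogonal to all $B_j$ restricts to the trivial line bundle on $B$. So no complete curve is disjoint from $B$. By adjunction, every irreducible curve of negative square is either a component of $B$ or an interior exceptional curve. These properties, and the class $L$, persist under corner blow-ups and blow-downs. In particular, no toric model involves infinitely near points.

Any toric model, with exceptional curves $\Gamma'_i$ over rays $v'_i$, gives a collection of vectors $(L\cdot\Gamma'_i)v'_i$. For the original model this is $\w$. Under an elementary transformation it changes by \eqref{mut-eq}, because $L\cdot f=h_i$.

\subsection{Minimal seeds}

Let $\w$ be a minimal seed with $g=g(\w)\ge1$. Let $Y$ be obtained from $Y_\w$ by successively contracting $(-1)$-curves in the boundary, until none are left. We keep the notation $B=B_1+\ldots+B_k$ and $L$, and set $K=K_Y=-B$.

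\begin{prop}\label{nef-prop}
One has $L\cdot\Gamma\ge1$ for every $(-1)$-curve $\Gamma\subset Y$. The classes $L$ and $L+K$ are nef. Furthermore, $K^2\ge2-2g$ and $n\le2g+9$.
\end{prop}

\begin{proof}
The curve $\Gamma$ is interior. Contracting it and applying (T1), we get a toric model in which $\Gamma$ is one of the exceptional curves. By (T3) and minimality, $L\cdot\Gamma$ is one of the multiplicities in a seed obtained from $\w$ by mutations without deletion. So it is positive.

We have $L^2\ge0$, and $L\cdot L_0=\Vol(\Delta)>0$ on $Y_\w$. Hence, $L$ is a nonzero class in the closed positive cone, so it is non-negative on curves of non-negative square. It is also non-negative on the negative curves, so it is nef.

Since $h^2(L+K)=h^0(-L)=0$, Riemann-Roch gives $h^0(L+K)\ge g\ge1$. Suppose that $(L+K)\cdot\Gamma<0$ for an irreducible curve $\Gamma$. Then $\Gamma^2<0$ and $K\cdot\Gamma<0$. So $\Gamma$ is a $(-1)$-curve with $L\cdot\Gamma<1$, which is a contradiction. Thus, $L+K$ is nef, and $0\le(L+K)^2=2g-2+K^2$.

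Finally, $K^2+k$ is unchanged by corner blow-ups, so $n=12-K^2-k\le2g+9$.
\end{proof}

\begin{prop}\label{g1-prop}
If $\w$ is minimal and $g(\w)=1$, then $\w/m(\w)$ is of del Pezzo type.
\end{prop}

\begin{proof}
Minimality and the equality $g=1$ are unaffected by scaling, so we can assume that $m(\w)=1$. The nef classes $L\neq0$ and $L+K$ are orthogonal, and $L^2=0$. By the Hodge index theorem, they are proportional. Hence, $L=cB$ for a rational $c>0$, and $K^2=0$. So $Y$ contains a $(-1)$-curve $\Gamma$, and $c=L\cdot\Gamma$ is an integer. It divides every $\ell_i=L\cdot\Gamma_i$, so $c=1$.

Pulling back to $Y_\w$, we get $L=\sum b_jB_j$ with positive integers $b_j$. Intersecting with $\Gamma_i$ gives $b_j=\ell_i$ whenever $\Gamma_i$ meets $B_j$. The push-forward of $\sum b_jB_j$ is a torus-invariant divisor of class $L_0$. It determines a lattice translate of $\Delta$ in which the origin is an interior point at lattice distance $\ell_i$ from the edge containing $w_i$. In other words, $\det(u_{i-1},v_i)=\ell_i$.

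Now $u_i=u_{i-1}+\det(u_{i-1},v_i)v_i$ is the image of $u_{i-1}$ under an element of $\mathrm{SL}_2(\Z)$. So all $u_i$ have the same divisibility. It divides all $\ell_i$, so it equals $1$.
\end{proof}

\section{Application to the classification of moduli spaces}\label{class-sec}

\subsection{Boomerangs from spherical twists}

\begin{prop}\label{exist-prop}
Let $\w$ be of del Pezzo type. Let $s_i\in K(C)$ be distinct classes with $\ch s_i=v_i$, such that $\sigma=\sum\ell_is_i\in\Pic^0(C)$ has finite order $r$. Then there exists a boomerang of type $(r\w,\s)$.
\end{prop}

\begin{proof}
Let $S_i$ be the stable objects of classes $s_i$, numbered as in Section \ref{tw-sec}. In this proof all objects of $\cA$ have $N_i=0$ and carry trivial flags.

\smallskip\noindent{\it Step 1.} Since $\det(u_0,v_1)>0$ and $u_0$ is primitive, there are stable objects $T$ with $\ch T=u_0$ and phase in $(\phi_1-1,\phi_1)$. For such $T$, set $T_0=T$ and define $T_i$ by the exact triangle
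$$T_{i-1}\to T_i\to S_i\ot V_i\to T_{i-1}[1],\qquad V_i=\Ext^1(S_i,T_{i-1}).$$
We claim that $T_{i-1}$ is stable of class $u_{i-1}$, with phase in $(\phi_i-1,\phi_i)$. Assume this for some $i$. Then $\Hom^*(S_i,T_{i-1})=V_i$ has dimension $\det(u_{i-1},v_i)=\ell_i$. So $T_i$ is the spherical twist \cite{ST} of $T_{i-1}$ along $S_i$. Hence, it is stable of class $u_i$, with phase in $(\phi_i-1,\phi_i)$. For $i<n$ we have $0\le\phi_{i+1}-\phi_i<1$ and $\det(u_i,v_{i+1})>0$, so this phase lies in $(\phi_{i+1}-1,\phi_{i+1})$. This proves the claim.

The object $T_n$ has class $u_0$, and its phase exceeds that of $T$ by a positive amount less than $3$. So $T_n=\Phi T[2]$, where $\Phi T$ is the stable object of the same phase as $T$ with $[\Phi T]=[T]+\sigma$. The objects $\Phi^bT$, for $b\in\Z/r$, are pairwise orthogonal.

Let us add $T$ to our $A_\infty$-model and write $T_n$ as a twisted object built from $T$ and the $S_i\ot V_i$. Removing $T$, we get $M_T\in\cA$, with dimension vector $(\ell_i)$, such that
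\begin{equation}\label{rho-eq}
\rho M_T\simeq\mathrm{Cone}(T\to\Phi T[2])\simeq T[1]\oplus\Phi T[2].
\end{equation}

\smallskip\noindent{\it Step 2.} We claim that for every $M$ with $N_i=0$ one has
\begin{equation}\label{adj-eq}
\Ext^p_F(M,M_T)\simeq\Hom^{p+1}(\rho M,T).
\end{equation}
Indeed, $\hom_F(M,M_T)\oplus\hom(M,T)$ is a subcomplex of $\hom(M,T_n)$, and we need to check that it is acyclic. It is enough to take for $M$ the simple representation at a vertex $j$. Then the subcomplex is an extension of $\id_{S_j}\ot V_j$ by $\hom(S_j,T_{j-1})$. Its connecting map $V_j\to\Hom^*(S_j,T_{j-1})$ is an isomorphism by the definition of $T_j$.

Set $M^b=M_{\Phi^bT}$ for $0\le b<r$. By \eqref{rho-eq} and \eqref{adj-eq}, $\Hom(M^b,M^c)$ is $\C$ for $b=c$ and is zero otherwise.

\smallskip\noindent{\it Step 3.} Starting from $Z_0=M^0$, we construct non-split extensions
$$0\to M^b\to Z_b\to Z_{b-1}\to0,\qquad 1\le b<r.$$
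The object $\rho Z_{b-1}$ is an iterated extension of $\Phi^cT[1]$, $0\le c<b$, and $\Phi^cT[2]$, $0<c\le b$. Of these, only $\Phi^bT[2]$ is not orthogonal to $\Phi^bT$. So by \eqref{adj-eq}, $\Ext^1_F(Z_{b-1},M^b)=\C$, and the extension exists. There are no nonzero morphisms between $M^b$ and $Z_{b-1}$ in either direction. Since the extension is non-split, we get $\End(Z_b)=\C$ by induction.

The object $Z_{r-1}$ has dimension vector $(r\ell_i)$. In $\rho Z_{r-1}$, each of $\Phi^cT[1]$ and $\Phi^cT[2]$, for $c\in\Z/r$, occurs exactly once. By orthogonality, $\rho Z_{r-1}$ is a direct sum over $c$ of extensions of these two objects, and each such extension is either zero or split. Thus, $\rho Z_{r-1}\simeq G\oplus G[1]$ for some $G$, and it remains to apply Lemma \ref{def-lem}(ii).
\end{proof}

\subsection{Proof of Theorem B}

Write $\w=m\w^0$, and let $r$ be the order of $\sigma$, so that $r$ divides $m$. Note that $\Base(\w,\sigma)=\Base(r\w^0,\sigma)$. A simple constituent of a boomerang of type $(\w,\s)$ has polystable factors, with multiplicities $0\le a_i\le\ell_i$ satisfying $\sum a_is_i=0$. For general $\s$ this forces $(a_i)$ to be proportional to $(\ell_i)$. So the seed of this constituent is $k\w^0$, where $k\sigma=0$, that is, $r$ divides $k$.

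Assume (b). Then $g(\w)=1$. By Proposition \ref{exist-prop} and Lemma \ref{mut-lem}, $(\w,\sigma)$ is effective. The set of $\s$ with $\cM(\w,\s)\neq\emptyset$ is constructible, so it contains a dense open set. Since $r=m$, for general $\s$ all boomerangs of type $(\w,\s)$ are simple. By Theorem A, $\cM(\w,\s)$ is a smooth irreducible surface.

Conversely, assume (a), and let $\s$ be a general point at which $\cM(\w,\s)$ is two-dimensional. This space is a finite union of images of products of moduli spaces of simple boomerangs, under the quasi-finite direct sum maps. By Theorem A, the space of simple boomerangs with seed $k\w^0$ is empty or has dimension
$$2+k^2\bigl(2g(\w^0)-2\bigr).$$
If $g(\w^0)\le0$, all the non-empty ones have dimension $0$. If $g(\w^0)\ge2$, they have dimension at least $4$. Hence, $g(\w^0)=g(\w)=1$.

Since $(\w,\sigma)$ is effective, $\w$ reduces to a minimal seed. By Proposition \ref{g1-prop}, $\w^0$ reduces to a seed of del Pezzo type. By the implication already proved, $\cM(r\w^0,\s)$ is a surface of simple boomerangs. Direct sums of $m/r$ of these form a subset of $\cM(\w,\s)$ of dimension $2m/r$. Therefore, $r=m$. \qed

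\subsection{Proof of Theorem C}

By Lemma \ref{mut-lem} and Proposition \ref{nef-prop}, it is enough to show that minimal seeds with a given $g\ge2$ form finitely many classes up to mutation and $\GL_2(\Z)$. Let $(Y,B,L)$ be as in Proposition \ref{nef-prop}. Then $\Pic(Y)$ has rank $10-K^2\le2g+8$.

Since $L^2>0$, the components of $B$ lie in the negative definite lattice $L^\perp$. So they are linearly independent, and $k\le2g+7$. If $k=1$ then $2-2g\le B^2<0$. If $k\ge2$ then all $B_j^2\le-2$, and $\sum_j(-2-B_j^2)=-K^2\le2g-2$. Thus, there are finitely many possibilities for the matrix $(B_i\cdot B_j)$.

For each of these matrices fix positive integers $b_j$ such that $Z=\sum b_jB_j$ satisfies $Z\cdot B_j<0$ for all $j$. Fix also an integer $c>\max b_j$ with $c^2(2g-2)+Z^2>0$. The class $H=cL-Z$ lies in the positive cone. It is positive on all $B_j$ and, by Proposition \ref{nef-prop}, on all interior exceptional curves. So it is ample.

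The lattice $H^\perp$ is negative definite, of bounded rank and discriminant, and $\Pic(Y)$ is a unimodular overlattice of $\Z H\oplus H^\perp$. The classes $L$ and $B_j$ have bounded squares and bounded intersection numbers with $H$. Hence, the data $(\Pic(Y),H,L,B_1,\ldots,B_k)$, with the $B_j$ in cyclic order, fall into finitely many isometry classes.

It remains to check that minimal seeds $\w$ and $\w'$ with isometric data are equivalent. Let us perform on $Y'$ the corner blow-ups corresponding to those that lead from $Y$ to $Y_\w$, and call the result $\widetilde Y'$. The isometry extends to $\psi:\Pic(Y_\w)\to\Pic(\widetilde Y')$. It preserves $L$, the boundary components, and hence the canonical class $K$. It also takes some ample class $A$ to an ample class.

As in \cite[Sec.\ 2]{GHK2}, these data determine the closed cone of curves. Namely, this cone is generated by the closed positive cone, the boundary components, and the classes $e$ with $e^2=K\cdot e=-1$ and $A\cdot e>0$. Indeed, the latter classes are effective by Riemann-Roch, and every irreducible curve belongs to one of these three sets. So $\psi$ preserves the extremal rays of negative square, each of which is spanned by an irreducible curve.

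It follows that the $\psi(\Gamma_i)$ are the classes of disjoint interior exceptional curves, meeting the corresponding boundary components. Contracting them, we get a pair with the same cycle of self-intersection numbers as the toric surface underlying $Y_\w$. By (T2) this pair is toric, so it has the same fan. Thus, $Y'$ has a toric model whose seed is $\w$, up to $\GL_2(\Z)$. By (T3), $\w'$ reduces to a $\GL_2(\Z)$-translate of $\w$. \qed

\end{document}
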